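# Pressure representation without uniform positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marcus and Pavlov showed that the pressure of a Gibbs measure is the integral of its information function plus the potential against another invariant measure. Their main theorem assumes a uniform lower bound on the conditional probabilities given *every* finite subset of the past. We determine several situations in which this assumption can be weakened or removed. We prove their conjectured extension of their second theorem to all dimensions, in a stronger form with no positivity assumption. In the plane, we show that uniform convergence of the one-sided conditional probabilities to a positive limit gives the formula for every invariant measure. We also show that, for a fully supported measure, strong spatial mixing at any rate suffices on its own. A counterexample shows that two of our hypotheses are sharp.

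## 1. Setting and results

Let $\Phi$ be a shift-invariant nearest-neighbour interaction on $\mathbb Z^d$, with finite alphabet $\mathcal A$ and values in $\mathbb R\cup\{\infty\}$. Let $X$ be the shift of finite type on which $\Phi$ is finite. A pattern is *admissible* if it extends to a point of $X$. Put $f(x)=-\sum_i\Phi(x_{\{0,e_i\}})$, and let $P$ be the pressure. Throughout, $\mu$ is a shift-invariant Gibbs measure for $\Phi$, and $\nu$ is a shift-invariant probability measure on $X$.

Write $\partial A$ for the outer boundary of $A\subset\mathbb Z^d$. The shift $X$ satisfies the *D-condition* if there are finite sets $\Lambda_n\subset M_n$, with $|\partial\Lambda_n|/|\Lambda_n|\to0$ and $|M_n|/|\Lambda_n|\to1$, such that for all $x,z\in X$ some point of $X$ equals $x$ on $\Lambda_n$ and $z$ off $M_n$. This implies $\operatorname{supp}\mu=X$.

Let $\mathcal P$ be the lexicographic past, the set of vectors whose last nonzero coordinate is negative. Put $B_k=[-k,k]^d$ and $\mathcal P_k=\mathcal P\cap B_k$. For finite $S\not\ni0$ set
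$$p_S(x)=\mu(x_0\mid x_S),\qquad I_S=-\log p_S .$$
We use two families of finite sets:
$$\mathcal S_k=\{S:\mathcal P_k\subset S\subset\mathcal P\}\ \subset\ \mathcal T_k=\{S:S\cap B_k=\mathcal P_k\}.$$
Convergence *along $\mathcal S$* means convergence as $k\to\infty$, uniformly over $S\in\mathcal S_k$. Convergence *along $\mathcal T$* is defined likewise. If $p_S\to p$, we write $I=-\log p$. The representation formula is
$$P=\int (I+f)\,d\nu. \tag{R}$$

### Known results

Extending work of Gamarnik and Katz [8], Marcus and Pavlov [9, Theorem 3.1] proved (R) under three hypotheses:

- **(A1)** $X$ satisfies the D-condition.
- **(A2)** $p_S\to p$ along $\mathcal S$, uniformly on $\operatorname{supp}\nu$.
- **(A3)** $p_S\ge c>0$ on $\operatorname{supp}\nu$, for all finite $S\subset\mathcal P$.

For $d=2$ they also proved (R) assuming a block version of the D-condition, uniform convergence on $\operatorname{supp}\nu$ along $\mathcal T$, and $p>0$ on $\operatorname{supp}\nu$ [9, Theorem 3.6]. They conjectured that this holds for all $d$.

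Later work extended these results in several directions.

- Briceño [4] proved (R) for all $\nu$ when $\mu$ has strong spatial mixing (SSM) and $X$ has topological strong spatial mixing (TSSM). He also showed that SSM at a sufficiently high exponential rate forces TSSM in the plane. His extension to sofic groups [6] assumes both SSM and TSSM.
- Adams, Briceño, Marcus and Pavlov [1] proved a variant in which $I$ is defined from the specification.
- Briceño [5] treated amenable virtually orderable groups under convergence conditions in $L^1(\nu)$, which are also necessary for ergodic $\nu$. This equivalent criterion does not decide whether the hypotheses considered below imply (R).

### New results

**Theorem 1.** *Let $d\ge1$ and let $X$ satisfy the D-condition. Suppose that $p_S\to p$ in $\nu$-probability along $\mathcal S$. Then $I\in L^1(\nu)$ and $\int(I+f)\,d\nu\le P$. Equality holds under either of the following conditions.*

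*(a) $I_S\to I$ in $L^1(\nu)$ along $\mathcal S$, and $\max_{S\subset\mathcal P_n}\int I_S\,d\nu=o(n)$.*

*(b) $p_S\to p$ in $\nu$-probability along $\mathcal T$, and*
$$\liminf_{k\to\infty}\ k^{d(d-1)/2}\sup_{S\in\mathcal T_k}\nu(p_S<p/2)=0 .$$

Part (a) is a simple refinement in the spirit of [5]. It contains [9, Theorem 3.1], and we include it because its growth condition is optimal. Part (b) assumes neither positivity nor uniform convergence.

**Corollary.** *Under the D-condition, (R) holds in each of the following cases.*

1. *$p_S\to p$ along $\mathcal T$ uniformly on $\operatorname{supp}\nu$, and $p>0$ there.*
2. *$\nu$ is supported on a finite orbit, and $p_S$ converges along $\mathcal T$ on that orbit.*
3. *$d=2$ and $\sup_{S\in\mathcal T_k}\|p_S-p\|_{L^1(\nu)}\le Ce^{-\alpha k}$ for some $C,\alpha>0$.*

Case 1 proves the Marcus–Pavlov conjecture, with the ordinary D-condition in place of the block version.

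The next theorem uses only conditioning on the past. Let $\underline p_K(x)$ and $\overline p_K(x)$ be the infimum and supremum of $\mu(x_0\mid z_S)$ over all $S\in\mathcal S_K$ and all $z\in X$ that agree with $x$ on $\mathcal P_K$. Let $\underline p$ and $\overline p$ be their monotone limits as $K\to\infty$.

**Theorem 2.** *Let $d=2$ and let $X$ satisfy the D-condition. If $\underline p>0$ on $X$, then for every $\nu$,*
$$\int(f-\log\overline p)\,d\nu\ \le\ P\ \le\ \int(f-\log\underline p)\,d\nu .$$
*In particular, if $p_S\to p$ along $\mathcal S$ uniformly on $X$, and $p>0$ on $X$, then (R) holds for every $\nu$.*

Thus, when the hypotheses hold on all of $X$, one can combine the weaker convergence assumption of [9, Theorem 3.1] with the weaker positivity assumption of [9, Theorem 3.6].

**Theorem 3.** *Let $d\ge1$. Suppose that $\operatorname{supp}\mu=X$ and that $\mu$ has SSM at any rate. Then $X$ has TSSM, and (R) holds for every $\nu$. If the rate is exponential, $P$ can be computed deterministically to within $\varepsilon$ in time polynomial in $1/\varepsilon$.*

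The running time in [9, Proposition 4.1] is $\exp O(\log^{d-1}(1/\varepsilon))$, under an additional hypothesis on $X$. Our improvement combines (R) with the sampler of Anand and Jerrum [3] and its derandomisation in [7].

**Theorem 4.** *Let $d=2$.*

*(a) There is an example in which the D-condition holds, $p_S\to p$ along $\mathcal S$ uniformly on all of $X$, $\nu=\delta_{x^*}$ for a fixed point $x^*$, $p(x^*)>0$, and $\max_{S\subset\mathcal P_n}I_S(x^*)=O(n)$, but (R) fails.*

*(b) There is an example to which Theorem 2 and case 1 of the Corollary apply, but in which (A3) fails.*

By part (a), $o(n)$ cannot be replaced by $O(n)$ in Theorem 1(a), and $\mathcal T$ cannot be replaced by $\mathcal S$ in Theorem 1(b). In the last assertion of Theorem 2, positivity on $X$ cannot be replaced by positivity on $\operatorname{supp}\nu$.

I do not know whether Theorem 2 holds for $d\ge3$, or whether the tail condition in Theorem 1(b) can be dropped.

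## 2. Gibbs estimates

Assume the D-condition in Sections 2–4. Put
$$f_A=\sum_{v\in A}f\circ\sigma_v,\qquad J=P-\int f\,d\nu .$$
An error term $o(|A|)$ refers to the limit $|\partial A|/|A|\to0$ and is uniform over configurations. We use the standard fact [10, Corollary 3.13] that
$$Z_A:=\sum_{w\text{ admissible on }A}\ \max_{x\in X,\ x_A=w}e^{f_A(x)}=e^{|A|P+o(|A|)} .$$

We will need estimates on shapes other than $\Lambda_n$. The following lemma supplies them.

**Lemma 5.** *For every $\varepsilon>0$ there is $r$ with the following property. For all $x,z\in X$ and finite $A$, some $y\in X$ equals $z$ off $A+B_r$ and differs from $x$ on at most $\varepsilon|A|$ sites of $A$.*

*Proof.* Take $\Lambda\subset M$ from the D-condition with $|\Lambda|\ge(1-\varepsilon)|M|$. Choose $r$ with $M-M\subset B_r$.

Start from $z$ and process the vectors $t\in A-M$ in uniformly random order. At step $t$, change the current point inside $M+t$ so that it equals $x$ on $\Lambda+t$. For $v\in A$, the last $t$ with $v\in M+t$ is uniform in $v-M$. Hence the final point agrees with $x$ at $v$ with probability at least $1-\varepsilon$. Some order therefore works. ∎

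Let $\gamma_A(x)$ be the probability of $x_A$ given $x_{A^c}$ under the Gibbs specification.

**Lemma 6.** $\log\gamma_A(x)=f_A(x)-|A|P+o(|A|)$.

*Proof.* We have $\gamma_A(x)=e^{f_A(x)+O(|\partial A|)}/Z_A^x$, where $Z_A^x$ is the sum of $e^{f_A(y)}$ over the points $y\in X$ equal to $x$ off $A$. Clearly $Z_A^x\le Z_A$.

For the reverse bound, take an admissible $w$ on $A$ and a point attaining the maximum in its term of $Z_A$. Apply Lemma 5 to this point on $\{v:v+B_r\subset A\}$, with background $x$. If $|\partial A|/|A|$ is small, this gives a point $y$ that equals $x$ off $A$ and differs from $w$ on at most $2\varepsilon|A|$ sites.

The value of $f_A$ changes by $O(\varepsilon|A|+|\partial A|)$. Counting Hamming balls shows that each $y$ arises from at most $e^{h(\varepsilon)|A|}$ patterns $w$, where $h(\varepsilon)\to0$ as $\varepsilon\to0$. Hence $\log Z_A^x\ge\log Z_A-o(|A|)$. ∎

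Let $\lambda$ be any Gibbs measure, not necessarily invariant. Let $A^\circ$ be the set of sites of $A$ whose neighbours all lie in $A$. If $\mathcal G$ is generated by coordinates outside $A$, the Markov property gives
$$\lambda(x_A\mid\mathcal G)\le\gamma_{A^\circ}(x)=\exp\big(f_A(x)-|A|P+o(|A|)\big). \tag{1}$$
Conditioning on the complement of $M_n$ and using the D-condition gives
$$\lambda(x_{\Lambda_n})\ge\min_{y\in X,\ y=x\text{ on }\Lambda_n}\gamma_{M_n}(y)=\exp\big(f_{\Lambda_n}(x)-|\Lambda_n|P+o(|\Lambda_n|)\big). \tag{2}$$
The same bound holds for translates of $\Lambda_n$, so $\lambda$ has full support on $X$.

For disjoint finite sets $A$ and $T$, the chain rule in lexicographic order reads
$$-\log\mu(x_A\mid x_T)=\sum_{v\in A}I_{S_v}(\sigma_vx),\qquad S_v=\big(T\cup\{u\in A:u<v\}\big)-v. \tag{3}$$
Take $A=\Lambda_n$ and $T=\varnothing$. For fixed $k$, all but $o(|\Lambda_n|)$ of the sets $S_v$ belong to $\mathcal S_k$, and every term is nonnegative. Integrating and using (2), we obtain
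$$\inf_{S\in\mathcal S_k}\int I_S\,d\nu\le J\qquad\text{for every }k. \tag{4}$$

## 3. Proof of Theorem 1

By (4), choose $S^k\in\mathcal S_k$ with $\int I_{S^k}\,d\nu\le J+1/k$. Fatou's lemma gives $\int I\,d\nu\le J$. It remains to prove the reverse inequality under (a) or (b).

**Part (a).** Apply (3) with $A=[1,n]^d$ and $T=\varnothing$. Every $S_v$ is contained in $\mathcal P_n$, and all but $O(kn^{d-1})$ of them belong to $\mathcal S_k$. By hypothesis, the integrals of the exceptional terms sum to $o(n^d)$. So (1) gives $J\le\sup_{S\in\mathcal S_k}\int I_S\,d\nu$. Now let $k\to\infty$.

**Part (b).** We choose $A$ and $T$ so that (3) has no exceptional terms at all. The slanted shape is suggested by the parallelograms of [9].

Put $N=k+1$ and define a unimodular linear map $L$ by
$$(Lv)_i=\sum_{j\ge i}N^{j-i}v_j .$$
Since $k\sum_{l<s}N^l<N^s$, we have $Lw\le0$ coordinatewise for every $w\in\mathcal P_k$. For an integer $m\ge1$, define
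$$A=\{v:-mN^{d-i}<(Lv)_i\le0\text{ for all }i\},\qquad T=\{v\in A+B_k:Lv\le0\}\setminus A .$$
Then $|A|=m^dN^{d(d-1)/2}$. A unit step changes $(Lv)_i$ by at most $N^{d-i}$. Hence $|\partial A|\le2d^2|A|/m$, *uniformly in $k$*.

We claim that $S_v\in\mathcal T_k$ for every $v\in A$. Let $w\in\mathcal P_k$.

- We have $L(v+w)\le0$, so $v+w\in T\cup A$. Also $v+w<v$. Hence $w\in S_v$.
- We have $L(v-w)\ge Lv$, so $L(v-w)\le0$ would force $v-w\in A$. Thus $v-w\notin T$. Also $v-w>v$. Hence $-w\notin S_v$.

Since $0\notin S_v$, the claim follows.

Fix $\varepsilon>0$. By (1) and (3), we can fix $m$ so that for all $k$ and $x$,
$$\frac1{|A|}\sum_{v\in A}I_{S_v}(\sigma_vx)\ge P-\varepsilon-\frac{f_A(x)}{|A|}. \tag{5}$$
Put $G=I+\log2\in L^1(\nu)$ and $\beta_k=\sup_{S\in\mathcal T_k}\nu(I_S>G)$.

Outside a set of measure at most $|A|\beta_k$, inequality (5) remains true with each $I_{S_v}$ replaced by $\min(I_{S_v},G)$. On the exceptional set, the new left side is nonnegative and the right side is at most $C=|P|+\|f\|_\infty$. Integrating gives
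$$\sup_{S\in\mathcal T_k}\int\min(I_S,G)\,d\nu\ \ge\ J-\varepsilon-Cm^d(k+1)^{d(d-1)/2}\beta_k .$$
By dominated convergence, the left side tends to $\int I\,d\nu$. By hypothesis, the last term tends to $0$ along a subsequence. Hence $\int I\,d\nu\ge J-\varepsilon$. ∎

**Proof of the Corollary.** In case 1, $p$ is continuous and positive on the compact set $\operatorname{supp}\nu$. So $\beta_k=0$ for large $k$.

In case 2, integrability of $I$ forces $p>0$ on the orbit, and case 1 applies.

In case 3, Markov's inequality gives
$$\beta_k\le\nu(I>\alpha k/2)+2Ce^{-\alpha k/2}.$$
This is $o(1/k)$ because $I\in L^1(\nu)$. ∎

## 4. Proof of Theorem 2

The difficulty lies in the first few sites of each row. Their conditional probability could be exponentially small in the length of the row. We will modify the configuration near the left end so that starting each row has bounded cost.

### A lemma on finite-state extensions

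The following lemma is modelled on magic words and transition classes in symbolic dynamics; see [2].

**Lemma 7.** *Let $(\Sigma_t,b_t)_{t\in\mathbb Z}$ be a finite-valued stationary process on an invertible ergodic system with probability measure $\lambda$. Let $\mathcal G$ be an invariant $\sigma$-field for which every $b_t$ is measurable. Put*
$$\pi_t(s)=\lambda(\Sigma_t=s\mid\mathcal G),\qquad \Gamma_b(s)=\{s':\lambda(\Sigma_0=s,\ b_0=b,\ \Sigma_1=s')>0\}.$$
*Suppose that for some $c>0$, almost surely, $\pi_{t+1}(s')\ge c\,\pi_t(s)$ whenever $s'\in\Gamma_{b_t}(s)$.*

*Then there are $\delta>0$ and a word $w$, of some length $\ell$, such that the event $\{b_0\cdots b_{\ell-1}=w\}$ has positive probability and, almost surely on this event, every nonzero value of $\pi_\ell$ is at least $\delta$.*

*Proof.* Form a $\mathcal G$-measurable directed graph. Its vertices are the pairs $(t,s)$ with $\pi_t(s)>0$. The children of $(t,s)$ are the pairs $(t+1,s')$ with $s'\in\Gamma_{b_t}(s)$, which are vertices by hypothesis.

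Almost surely $(t,\Sigma_t)_{t\in\mathbb Z}$ is a path in this graph. Given $\mathcal G$, it visits each vertex with positive probability. So every vertex has a parent and a child.

*Components.* The path stays in one connected component. The conditional probability of that component is an invariant function, hence a constant $\kappa>0$. It follows that there are exactly $1/\kappa$ components, each of $\pi_t$-mass $\kappa$ at every time $t$.

*Descendants.* Let $\Delta_n(t,s)$ be the set of descendants of $(t,s)$ at time $n$. Its mass $\pi_n(\Delta_n(t,s))$ is nondecreasing in $n$. Call the limit $M(t,s)$. The stationary sequence $M(t,\Sigma_t)$ is nonincreasing, hence constant in $t$, hence almost surely constant. So $M$ takes the same value at all vertices.

The descendant sets of a parent and its child are therefore nested, and their difference has mass tending to $0$. By Poincaré recurrence, the smallest nonzero value of $\pi_n$ does not tend to $0$. So the two sets coincide at some time, and then at all later times. Consequently, any two vertices in the same component eventually have the same descendants.

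*The word.* Let $U_0=\operatorname{supp}\pi_0$. Define $\Gamma_w$ for words $w$ by composition. Call $w$ *good* for a set of states $U$ if the sets $\Gamma_w(s)$, $s\in U$, take at most $1/\kappa$ values. Goodness is preserved by extending $w$ to the right. We have just shown that, almost surely, $b_0\cdots b_{\ell-1}$ is good for $U_0$ for all large $\ell$.

Start with the empty word $w$. Suppose that $w$ is not good for some $U$ with
$$\lambda(U_0=U,\ b_0b_1\cdots\text{ begins with }w)>0 .$$
Then extend $w$ to a word of positive probability that is good for $U$. There are finitely many sets $U$, so this procedure stops. Let $\ell$ be the length of the final word.

Almost surely on $\{b_0\cdots b_{\ell-1}=w\}$, the word $w$ is good for $U_0$. Descendant sets in different components are disjoint and nonempty, so $\Gamma_w(s)$ depends only on the component of $(0,s)$. Hence each vertex at time $\ell$ descends from *every* time-$0$ vertex of its component. One of these has mass at least $\kappa/n_0$, where $n_0$ is the number of states. Take $\delta=c^\ell\kappa/n_0$. ∎

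### The inequalities

We have $p_S\le\overline p_K$ for $S\in\mathcal S_K$. So (4) and monotone convergence give the left inequality of Theorem 2.

The functions $\underline p_K$ are locally constant and increase to a positive limit. By compactness, $\underline p_K\ge c>0$ for all large $K$. Fix such a $K$ and put $q=\underline p_K$. By dominated convergence, it suffices to prove that
$$\int\psi\,d\nu\le0,\qquad\text{where }\psi=\log q-f+P. \tag{6}$$

**Step 1: a horizontally ergodic measure.** Write $z$ for the random configuration, and let $\mathcal F_v$ be generated by $z_{v+\mathcal P}$. By martingale convergence, the measure $\lambda=\mu$ satisfies, for every $v$ and every $y\in X$,
$$\lambda(z_v=y_v\mid\mathcal F_v)\ge q(\sigma_vy)\quad\text{a.s. on }\{z=y\text{ on }v+\mathcal P_K\}. \tag{7}$$
This condition involves only the restriction of $y$ to $v+(\mathcal P_K\cup\{0\})$.

We claim that almost every ergodic component of $\mu$ under $\sigma_{e_1}$ satisfies (7). Condition (7) is a countable family of inequalities $\int h\,d\lambda\ge0$, where
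$$h=1_C\,\big(1_{\{z_v=y_v\}}-q(\sigma_vy)\big)$$
and $C\in\mathcal F_v$ is a cylinder contained in the event in (7).

The ergodic average $\bar h$ can be computed from leftward translates of $h$, so it is $\mathcal F_v$-measurable. The set $\{\bar h<0\}$ is thus both invariant and in $\mathcal F_v$. Hence
$$\int_{\{\bar h<0\}}\bar h\,d\mu=\int_{\{\bar h<0\}}h\,d\mu\ge0 ,$$
so $\bar h\ge0$ almost surely. This proves the claim.

The same argument applies to the Gibbs equations, because an ergodic average of a local function does not depend on any given finite set of coordinates. We can therefore fix a Gibbs measure $\lambda$ that is invariant and ergodic under $\sigma_{e_1}$ and satisfies (7).

**Step 2: conditional supports in a strip.** Use the sheared coordinates $[t,j]=(t-Kj,j)$, and put $W=K+K^2$. Then
$$[t,j]+\mathcal P_K\subset\{[t',j']:t-W\le t'\le t,\ j-K\le j'\le j\}.$$
Fix $m\ge1$. By *column $t$* we mean $\{[t,j]:1-K\le j\le m\}$. For $s\le n$, let $D_{s,n}$ be the union of columns $s-W,\dots,n-1$, and put $D_s=D_{s,s}$.

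Call a pattern $y$ on $D_{s,n}$ *legal* if its restriction to $[t,j]+(\mathcal P_K\cup\{0\})$ is admissible whenever $s\le t<n$ and $1\le j\le m$. Let $q_{t,j}(y)\ge c$ be the value of $q$ on that restriction.

Let $\mathcal G_j$ be generated by all the rows of $\mathbb Z^2$ of height at most $j$. Define
$$E_j(y)=\{\lambda(y\mid\mathcal G_j)>0\},\qquad V_t^j=\{u\in\mathcal A^{D_t}:\lambda(u\mid\mathcal G_j)>0\}.$$
After identifying $D_t$ with $D_0$, the sequence $(V_t^j)_t$ is a finite-valued stationary process. The set $V_t^j$ determines $z$ on the part of $D_t$ in rows $\le j$.

We prove the following statement by downward induction on $j=m,\dots,0$.

> $(\ast_j)$ Almost surely, for every pattern $y$ on every $D_{s,n}$, the event $E_j(y)$ holds if and only if $y$ is legal, $y$ agrees with $z$ in rows $\le j$, and $y_{D_s}\in V_s^j$.

The "only if" direction is clear, and so is $(\ast_m)$. Assume $(\ast_j)$ for some $j\ge1$. Put $\Sigma_t=V_t^j$ and $a_t=z_{[t,j]}$, and let $b_t$ be the restriction of $z$ to the part of column $t$ below row $j$. Applying $(\ast_j)$ on $D_{t,t+1}$ shows that
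$$\Sigma_{t+1}=F(\Sigma_t,b_t,a_t) \tag{8}$$
for a deterministic function $F$.

We next use an entropy argument of Pinsker type. Let
$$\mathcal H_t=\mathcal F_{[t,j]}=\mathcal G_{j-1}\vee\sigma(a_s:s<t).$$
For $t\ge0$, let $i_t$ be the conditional mutual information of $a_t$ and $\Sigma_0$ given $\mathcal H_t$. By (8), $\Sigma_1$ is determined by $\Sigma_0$ and $\mathcal H_{t+1}$. So data processing and stationarity give $i_{t+1}\ge i_t$. The chain rule gives $\sum_t i_t\le H(\Sigma_0)<\infty$. Hence every $i_t$ is zero.

It follows that, for $s\le t$, inequality (7) at the site $[t,j]$ remains valid after conditioning additionally on $\Sigma_s$.

Put $\pi_s(\cdot)=\lambda(\Sigma_s=\cdot\mid\mathcal G_{j-1})$, and let $\pi_s^{\min}$ be its smallest nonzero value. Let $y$ be legal. Work on the $\mathcal G_{j-1}$-measurable event that $y$ agrees with $z$ in rows $<j$ and $y_{D_s}\in V_s^{j-1}$.

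On this event, some state $\Sigma$ containing $y_{D_s}$ has $\pi_s(\Sigma)>0$. If $\Sigma_s=\Sigma$ and $a_t=y_{[t,j]}$ for $s\le t<n$, then $E_j(y)$ holds by $(\ast_j)$. Applying the strengthened form of (7) successively at these sites gives
$$\lambda(E_j(y)\mid\mathcal G_{j-1})\ \ge\ \pi_s^{\min}\prod_{t=s}^{n-1}q_{t,j}(y)\ >\ 0. \tag{9}$$
This proves $(\ast_{j-1})$. It also shows that (9) holds almost surely on $E_{j-1}(y)$.

**Step 3: starting a row at bounded cost.** For each $j\in\{1,\dots,m\}$, we check the hypothesis of Lemma 7 for $(\Sigma_t,b_t)$ and $\mathcal G_{j-1}$.

Suppose that $\Sigma'\in\Gamma_b(\Sigma)$. Then $\Sigma'=F(\Sigma,b,a)$ for some triple $(\Sigma,b,a)$ of positive probability. This triple determines an admissible pattern on $[t,j]+(\mathcal P_K\cup\{0\})$. The strengthened form of (7) therefore gives $\pi_{t+1}(\Sigma')\ge c\,\pi_t(\Sigma)$ on $\{b_t=b\}$.

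Lemma 7 now provides $\delta_j>0$ and a pattern $w_j$ of positive probability, occupying $\ell_j$ consecutive columns below row $j$. Whenever $w_j$ occurs in columns $s-\ell_j,\dots,s-1$, we have $\pi_s^{\min}\ge\delta_j$ almost surely.

**Step 4: proof of (6).** Fix $\varepsilon>0$ and let
$$A_n=\{[t,j]:0\le t<n,\ 1\le j\le m\}.$$
Choose $m$ so large that the error term in (1) for $A_n$ is at most $\varepsilon|A_n|$ for all large $n$. Take $r$ from Lemma 5.

By ergodicity, there is $z^*\in X$ in which every $w_j$ occurs, in its own rows, arbitrarily far to the left. Choose $t_0\le t_1\le\dots\le t_m\le0$ so that, for each $j\ge1$, $w_j$ occurs in $z^*$ in columns $t_j-\ell_j,\dots,t_j-1$, and $t_{j-1}\le t_j-\ell_j$. Take $t_m$ so negative that the columns before $t_m$ miss $A_n+B_{K+r}$ for every $n$.

Given $x\in X$, apply Lemma 5 on $A_n+B_K$ with background $z^*$. The resulting point $y$ still contains these occurrences of the $w_j$. Let $y^j$ be its restriction to $D_{t_j,n}$.

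The event $E_{j-1}(y^{j-1})$ implies $E_{j-1}(y^j)$. It also implies that $w_j$ occurs in $z$ just before column $t_j$. So on this event, (9) gives
$$\lambda(E_j(y^j)\mid\mathcal G_{j-1})\ge\delta_j\,c^{|t_j|}\prod_{t=0}^{n-1}q_{t,j}(y).$$
The event $E_m(y^m)$ is just the cylinder of $y^m$. Iterating over $j$ therefore yields
$$\lambda(y_{A_n}\mid\mathcal G_0)\ge e^{-C}\prod_{v\in A_n}q(\sigma_vy)\qquad\text{on }E_0(y^0),$$
where $C$ is independent of $n$ and $x$.

The event $E_0(y^0)$ has positive probability, because $\lambda$ has full support. Comparing with (1), we get
$$\sum_{v\in A_n}\psi(\sigma_vy)\le\varepsilon|A_n|+C .$$
The function $\psi$ depends only on the coordinates in $B_K$. So $\psi(\sigma_vx)\ne\psi(\sigma_vy)$ for at most $\varepsilon|B_K|^2|A_n|$ sites $v\in A_n$. Replace $y$ by $x$, integrate against $\nu$, divide by $|A_n|$, and let $n\to\infty$. This gives
$$\int\psi\,d\nu\le\varepsilon\big(1+2|B_K|^2\|\psi\|_\infty\big).$$
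Since $\varepsilon$ is arbitrary, (6) follows.

### The final assertion

Suppose that $p_S\to p$ along $\mathcal S$, uniformly on $X$. Then
$$\eta_K:=\sup_{S\in\mathcal S_K}\|p_S-p_{\mathcal P_K}\|_\infty\to0 .$$
Let $z\in X$ and $S\in\mathcal S_K$. The probability vectors $\mu(\cdot\mid z_S)$ and $\mu(\cdot\mid z_{\mathcal P_K})$ differ by at most $\eta_K$ at every symbol charged by the first. Since both sum to $1$, they differ by at most $|\mathcal A|\eta_K$ at every symbol. Hence $\underline p=\overline p=p$. If $p>0$ on $X$, the two inequalities give (R). ∎

## 5. Proof of Theorem 3

We use only the single-site case of SSM as defined in [9]. Together with the Markov property, it gives a sequence $\rho(n)\to0$ such that
$$|\mu(z_t=a\mid\eta)-\mu(z_t=a\mid\eta')|\le\rho(n) \tag{10}$$
whenever the finite admissible patterns $\eta,\eta'$ do not cover the site $t$ and have the same restriction to $t+B_n$. Exponential SSM makes $\rho$ decay exponentially.

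**TSSM.** By definition [4], $X$ has TSSM with gap $g$ if the following holds. Whenever $u,v,w$ are patterns on disjoint finite sets $U,V,W$, with $\operatorname{dist}(U,W)\ge g$ and with $uv$ and $vw$ admissible, the pattern $uvw$ is admissible. We use the $\ell^\infty$ distance.

Choose $n$ with $\rho(n)<1/|\mathcal A|$, and put $g=2n+2$. Given such $u,v,w$, let $C$ be the set of sites at distance exactly $n+1$ from $U$.

For $t\in C\setminus V$, the patterns $uv$ and $vw$ have the same restriction to $t+B_n$. Some symbol at $t$ has probability at least $1/|\mathcal A|$ given $uv$. By (10), it also has positive probability given $vw$. Add this symbol to $v$.

Repeating this, we may assume that $C\subset V$, with $uv$ and $vw$ still admissible. Take a point extending $uv$ and a point extending $vw$. They agree on $C\supset\partial(U+B_n)$. Using the first on $U+B_n$ and the second elsewhere gives a point of $X$ extending $uvw$.

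**The formula.** TSSM with $V=\varnothing$ gives (A1), and (10) gives (A2).

For any finite $S\not\ni0$, the number $p_S(x)$ is an average of the numbers $\mu(x_0\mid x_{S\cap B_g},\delta)$, over patterns $\delta$ on $\partial B_g$ compatible with $x_{S\cap B_g}$. These numbers are positive by TSSM and full support, and there are only finitely many of them. This gives (A3). So Theorem 1(a) yields (R) for every $\nu$.

**The algorithm.** As in [9], we treat the values of $\Phi$ as known.

First, $X$ has a periodic point, as observed in [4]. Indeed, by TSSM, whether a symbol can be added to an admissible pattern depends only on the pattern at distance less than $g$. Fill the cosets of $g\mathbb Z^d$ one at a time. By periodicity, a symbol allowed at one site of a coset can be added at all of its sites.

Apply (R) to this periodic orbit. By (10) and (A3), it suffices to compute finitely many probabilities $\mu(z_0=a\mid\eta)$ to within $O(\varepsilon)$, where $\eta$ is a pattern on $\mathcal P_n$ and $n=O(\log(1/\varepsilon))$. We follow [3, 7].

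Put $N_r=|\partial B_r|$, and fix $r$ with $eN_r|\mathcal A|\rho(r)\le1/2$. Let $m(a)$ be the minimum of $\mu(z_0=a\mid\eta|_{B_r},\delta)$ over compatible patterns $\delta$ on $\partial B_r$. Then
$$\theta:=1-\sum_a m(a)\le|\mathcal A|\rho(r).$$
Consider the following recursive procedure.

1. With probability $m(a)$, output $a$.
2. With the remaining probability $\theta$, sample the uncovered sites of $\partial B_r$ one at a time by recursive calls, each conditioned on $\eta$ and on the values already drawn. Let $\delta$ be the resulting pattern on $\partial B_r$. Output $a$ with probability $\big(\mu(z_0=a\mid\eta|_{B_r},\delta)-m(a)\big)/\theta$.

By induction on the recursion depth and the Markov property, the probability of halting with output $a$ is at most $\mu(z_0=a\mid\eta)$.

If more than $N$ calls are made, then at least $j=\lceil N/N_r\rceil$ of the first $N$ calls enter step 2. This has probability at most
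$$\binom Nj\big(|\mathcal A|\rho(r)\big)^j\le2^{-j}.$$
So summing over the runs with at most $N$ calls computes each $\mu(z_0=a\mid\eta)$ to within $2^{-j}$. There are $e^{O(N)}$ such runs. The probability of each is a product of at most $2N$ constants from a fixed finite table. Taking $N=O(\log(1/\varepsilon))$ finishes the proof. ∎

## 6. Proof of Theorem 4

**Part (a).** Fix $0<\alpha<\beta<1$. On the states $a,b,*$, in this order, consider the transition matrix
$$Q=\begin{pmatrix}\alpha&0&1-\alpha\\0&\beta&1-\beta\\ 1/3&1/3&1/3\end{pmatrix}.$$
Let the rows of $(\xi_v)_{v\in\mathbb Z^2}$ be independent stationary $Q$-chains. Put $\eta_v=1_{\{\xi_v=*\}}$, and let $\mu$ be the law of
$$x_v=(\xi_v,\eta_{v+e_2}).$$

This is a nearest-neighbour Gibbs measure. A horizontal edge has energy $-\log Q(\xi_v,\xi_{v+e_1})$. A vertical edge has energy $0$ if its two symbols are consistent, and $\infty$ otherwise. Since $Q$ is stochastic, $P=0$. Any two configurations can be joined across a collar of bounded width on which $\xi=*$. So the D-condition holds, even in its block form.

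Let $S\in\mathcal S_k$. By independence of the rows and the Markov property, $p_S$ is a product of two one-dimensional probabilities, coming from rows $0$ and $1$ respectively:
$$\mathbb P(\xi_0\mid\xi_{-1},\eta_T)\quad\text{and}\quad\mathbb P(\eta_0\mid\eta_{T'}).$$
Here $[0,k]\subset T\subset[0,\infty)$ and $[-k,-1]\subset T'\subset(-\infty,-1]$.

The first factor equals $1$ unless $\xi_{-1}=*$ and $\eta_0=0$. In that case, given that the run of zeros of $\eta$ starting at $0$ has length $n$, the probability that $\xi_0=a$ is
$$\frac{\alpha^{n-1}(1-\alpha)}{\alpha^{n-1}(1-\alpha)+\beta^{n-1}(1-\beta)}\longrightarrow0 .$$
For the second factor, given that exactly $n\ge1$ consecutive zeros precede site $0$, the probability that $\eta_0=0$ is
$$\frac{\alpha^n+\beta^n}{\alpha^{n-1}+\beta^{n-1}}\longrightarrow\beta .$$
If the relevant run is seen to end within distance $k$, the factor does not depend on $S$. Otherwise it is an average of the corresponding probabilities over $n\ge k$. So $p_S$ converges along $\mathcal S$, uniformly on $X$.

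At the fixed point $x^*\equiv(a,0)$ we get $p(x^*)=\beta>0$, while $f(x^*)=\log\alpha$. Hence
$$I(x^*)+f(x^*)=\log(\alpha/\beta)<0=P ,$$
and (R) fails.

Finally, for $S\subset\mathcal P_n$, the number $p_S(x^*)$ is at least the probability that $\xi\equiv a$ on $[-n,n]\times\{0,1\}$. So
$$I_S(x^*)\le4n\log(1/\alpha)+O(1).$$
The coefficient of $n$ can be made arbitrarily small by taking $\alpha$ close to $1$.

**Part (b).** Exchange the two axes. The columns are now independent chains, and $x_v=(\xi_v,\eta_{v+e_1})$. For every $S\in\mathcal S_1$,
$$p_S(x)=\mathbb P(\xi_0\mid\xi_{-e_2},\eta_0)\ \mathbb P(\eta_{e_1}\mid\xi_{e_1-e_2}).$$
This is a positive local function that does not depend on $S$, so Theorem 2 applies.

For $S\in\mathcal T_k$, the only further relevant information concerns columns $0$ and $1$ at heights greater than $k$. Since $Q$ is primitive, its effect tends to $0$ uniformly. So case 1 of the Corollary applies too.

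On the other hand, for $S=\{-1\}\times[-n,0]\subset\mathcal P$,
$$p_S(x^*)\le\mathbb P\big(\xi_0=a\mid\eta=0\text{ on }\{0\}\times[-n,0]\big)=O\big((\alpha/\beta)^n\big).$$
Thus (A3) fails for $\nu=\delta_{x^*}$. ∎

In this last example, Theorem 3.6 of [9] applies and Theorem 3.1 does not. Marcus and Pavlov remarked that they had no such example.
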